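\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\too}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of wildness for tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Futorny, Grochow, and Sergeichuk showed that the classification of any finite system of tensors of order at most three embeds in the classification of a single three-dimensional array up to equivalence. We give a short proof of their theorem over an arbitrary field. The embedding is given by two explicit formulas, and the only invariant used is the rank of a bilinear form. The argument needs no induction, no cancellation theorem, and no nondegeneracy assumption. The resulting array has size polynomial in the dimensions and in the number of tensors and spaces.
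\end{abstract}

\section{Introduction and main result}

We give a short, self-contained proof of the main result of Futorny, Grochow, and Sergeichuk \cite{FGS}:
\begin{equation}\label{main}
\parbox[c]{0.8\textwidth}{a finite system of tensors of order at most three can be placed inside one three-dimensional array, filled out with zeros and ones, so that isomorphism of systems becomes equivalence of arrays.}
\end{equation}
The precise statement is Theorem \ref{thm}. Throughout, $\F$ is an arbitrary field.

\subsection{Wild problems and earlier proofs}

Statement \eqref{main} has a classical model. Gelfand and Ponomarev \cite{GP} embedded simultaneous similarity of matrix tuples in simultaneous similarity of matrix pairs, and Belitskii and Sergeichuk \cite{BS} showed that matrix pairs encode representations of every quiver. For tensors, \eqref{main} became a starting point of the theory of Tensor Isomorphism completeness \cite{GQ1}.

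The proof in \cite{FGS} passes through partitioned arrays and has two parts. One part removes the partition, one direction at a time: identity blocks of large rank are attached, and are afterwards cancelled by the Krull--Schmidt theorem for quiver representations. The other part forces prescribed transformation matrices to be equal or contragredient. It proceeds by induction on the edges of an auxiliary graph, with four cases, and a separate lemma handles tensors of order less than three.

Grochow and Qiao \cite{GQ4} found another way to remove a partition, which has linear size when the number of parts is fixed. It combines a rank argument, a lemma on block matrices, and a cancellation property. Grochow, Qiao, Stange, and Sun \cite{GQSS} combine the constructions of \cite{FGS} and \cite{GQ4} to obtain reductions among the five standard actions on three-dimensional arrays over commutative rings. In that setting the Krull--Schmidt theorem and reduction to nondegenerate arrays are not generally available, so doing without these tools is not in itself new.

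We keep the two-part plan of \cite{FGS} and three of its devices:
\begin{itemize}
\item marking the parts by identity blocks of different large ranks (our form $M$ in \eqref{M} is the attached array of \cite[Section 2]{FGS} with other multiplicities);
\item linking two transformation matrices by an identity block;
\item normalizing scalars by a $1\times1\times1$ block $[1]$.
\end{itemize}
What is new here, to our knowledge, is their arrangement. We attach $M$ in all three directions at once, in cyclic position. One rank computation then recovers the whole partition, and the one-line identity \eqref{vanish} takes the place of cancellation. We also impose all the links by a single formula \eqref{C}, which covers the tensors of lower order as well. No result of the cited papers is used in the proof.

\subsection{Organization of the paper}

We identify an array $\ul A=[a_{i_1\dots i_k}]$ of size $n_1\times\dots\times n_k$ with the multilinear form on $\F^{n_1}\times\dots\times\F^{n_k}$ that has these coefficients. We allow $n_i=0$, and also $k=0$ (a scalar).

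\begin{definition}
For arrays $\ul A,\ul B$ of the same size and nonsingular matrices $S_1,\dots,S_k$, the notation $(S_1,\dots,S_k):\ul A\too\ul B$ means that
\[
\ul B(x_1,\dots,x_k)=\ul A(S_1x_1,\dots,S_kx_k)\qquad\text{for all }x_1,\dots,x_k.
\]
If such matrices exist, then $\ul A$ and $\ul B$ are \emph{equivalent}.

A decomposition $E=\bigoplus_jE_j$ into coordinate subspaces partitions each trilinear form on $E$ into \emph{spatial blocks}, namely its restrictions to the products $E_j\times E_k\times E_l$. Two such forms are \emph{block-equivalent} if there is an equivalence $(R_1,R_2,R_3)$ between them with $R_iE_j=E_j$ for all $i,j$.
\end{definition}

Section \ref{s2} shows that
\begin{equation}\label{st1}
\text{block-equivalence embeds in equivalence,}
\end{equation}
and Section \ref{s3} shows that
\begin{equation}\label{st2}
\text{isomorphism of systems of tensors embeds in block-equivalence.}
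\end{equation}
In Section \ref{s4} we compose the two embeddings.

\subsection{Main theorem}

Let $G$ be a directed bipartite graph with left vertices $t_1,\dots,t_p$ and right vertices $1,\dots,q$. Multiple arrows are allowed, and the arrows at each left vertex are listed in a fixed order. We say that an arrow $t_\alpha\longleftarrow v$ has \emph{type} $v$, and that an arrow $t_\alpha\longrightarrow v$ has \emph{type} $-v$.

\begin{definition}\label{rep}
Let $d=(d_1,\dots,d_q)$ be a sequence of nonnegative integers, and put $d_{-v}:=d_v$. An \emph{array-representation} of $G$ of dimension $d$ is a sequence $\mc A=(\ul A_1,\dots,\ul A_p)$ in which $\ul A_\alpha$ has size $d_{h_1}\times\dots\times d_{h_k}$, where $h_1,\dots,h_k$ are the types of the arrows at $t_\alpha$.

Two array-representations $\mc A$ and $\mc B$ of dimension $d$ are \emph{isomorphic} if there are nonsingular $d_v\times d_v$ matrices $S_v$ ($v=1,\dots,q$) such that
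\begin{equation}\label{iso}
(S_{h_1},\dots,S_{h_k}):\ul A_\alpha\too\ul B_\alpha\qquad\text{for every }\alpha,
\end{equation}
where $S_{-v}:=S_v^{-T}=(S_v^{-1})^T$.
\end{definition}

For example, left vertices with arrows of types $(1,1)$, $(-1,1)$, and $(1,1,-1)$ carry a bilinear form, a linear operator, and the multiplication of an algebra, respectively.

\begin{theorem}[{\cite[Theorem 1.1]{FGS}}]\label{thm}
Suppose that every left vertex of $G$ has at most three arrows. Fix a dimension $d$, and let $\mc X=(\ul X_1,\dots,\ul X_p)$ be the array-representation of dimension $d$ whose entries are independent variables. Then there is a partitioned three-dimensional array $\ul F(\mc X)$ with the following properties:
\begin{itemize}
\item[\rm(a)] $p$ of its spatial blocks are $\ul X_1,\dots,\ul X_p$, and all its remaining entries are $0$ or $1$;
\item[\rm(b)] over any field, array-representations $\mc A$ and $\mc B$ of $G$ of dimension $d$ are isomorphic if and only if $\ul F(\mc A)$ and $\ul F(\mc B)$ are equivalent as unpartitioned arrays.
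\end{itemize}
\end{theorem}

In (a), an array of order $k<3$ is regarded as a three-dimensional array whose last $3-k$ sizes equal $1$.

\section{Proof of the statement (\ref{st1})}\label{s2}

Let $E=E_1\oplus\dots\oplus E_s$ with $E_j=\F^{n_j}$, and let $n:=\dim E$. Put
\[
N:=2n+1,\qquad r_j:=(s+j)N,\qquad
P:=\bigoplus_{j=1}^s\F^{r_j},\qquad Q:=\bigoplus_{j=1}^s\F^{n_j\times r_j}.
\]
For $e=(e_j)\in E$, $f=(f_j)\in P$, and $Z=(Z_j)\in Q$, define
\begin{equation}\label{M}
M(e,f,Z):=\sum_{j=1}^s e_j^TZ_jf_j .
\end{equation}
Write $x_E,x_P,x_Q$ for the components of a vector $x\in L:=E\oplus P\oplus Q$. We extend each trilinear form $\ul A$ on $E$ to the trilinear form
\begin{equation}\label{hat}
\begin{split}
\widehat{\ul A}(x,y,z):={}&\ul A(x_E,y_E,z_E)\\
&+M(x_E,y_P,z_Q)+M(y_E,z_P,x_Q)+M(z_E,x_P,y_Q)
\end{split}
\end{equation}
on $L$. Its four terms occupy four different spatial blocks, and the coefficients of $M$ in the standard bases are $0$ and $1$. The sum of the last three terms is invariant under cyclic shifts of $(x,y,z)$.

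\begin{lemma}\label{L1}
Trilinear forms $\ul A$ and $\ul B$ on $E$ are block-equivalent if and only if $\widehat{\ul A}$ and $\widehat{\ul B}$ are equivalent.
\end{lemma}

\begin{proof}
$\Longrightarrow$. A nonsingular block-diagonal matrix $R=\bigoplus_jR^{(j)}$ acts on $Q$ by $R'Z:=((R^{(j)})^{-T}Z_j)_j$, and $M(Re,f,R'Z)=M(e,f,Z)$. Hence a block-equivalence $(R_1,R_2,R_3):\ul A\too\ul B$ gives
\[
(R_1\oplus I\oplus R_2',\ \ R_2\oplus I\oplus R_3',\ \ R_3\oplus I\oplus R_1'):\widehat{\ul A}\too\widehat{\ul B}.
\]

$\Longleftarrow$. Let $(\Phi_1,\Phi_2,\Phi_3):\widehat{\ul A}\too\widehat{\ul B}$, and put $K:=P\oplus Q$.

\emph{Step 1: the ranks determine the partition.} For $x\in L$ with $x_E=(e_j)$, define
\[
\omega(x):=\sum_{j:\ e_j\ne0}(s+j).
\]
The restriction of the bilinear form $\widehat{\ul A}(x,\cdot,\cdot)$ to $K\times K$ is $\sum_je_j^TZ_jf_j$, where $y_P=(f_j)$ and $z_Q=(Z_j)$. The summands involve disjoint sets of variables. If $e_j\ne0$, then $e_j^TZ_j$ runs through all rows of length $r_j$, so the $j$th summand has rank $r_j$. The restriction therefore has rank $N\omega(x)$. Passing from $K\times K$ to $L\times L$ adds $n$ rows and $n$ columns to its matrix, which raises the rank by at most $2n<N$. Thus
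\[
\omega(x)=\bigl\lfloor \rank\widehat{\ul A}(x,\cdot,\cdot)/N\bigr\rfloor,
\]
and the same formula holds for $\widehat{\ul B}$.

The forms $\widehat{\ul B}(x,\cdot,\cdot)$ and $\widehat{\ul A}(\Phi_1x,\cdot,\cdot)$ have equal ranks, so $\Phi_1$ preserves $\omega$. By cyclic symmetry, so do $\Phi_2$ and $\Phi_3$. A sum of two or more of the numbers $s+1,\dots,2s$ exceeds $2s$, whence
\[
K=\{x:\omega(x)=0\},\qquad E_j\oplus K=\{x:\omega(x)=0\text{ or }s+j\}.
\]
So each $\Phi_i$ maps each of these subspaces onto itself. Consequently the map
\[
R_i:E\to E,\qquad R_ie:=(\Phi_ie)_E,
\]
which is the map induced by $\Phi_i$ on $L/K\cong E$, is nonsingular and satisfies $R_iE_j=E_j$ for all $j$.

\emph{Step 2: the attached terms vanish.} Take $u,v,w\in E$, and put $x:=\Phi_1u$, $y:=\Phi_2v$, $z:=\Phi_3w$. Since $z_Q\in K$, Step 1 gives $\Phi_3^{-1}z_Q\in K$. By \eqref{hat}, the form $\widehat{\ul B}$ is zero on $E\times E\times K$. Therefore
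\begin{equation}\label{vanish}
M(x_E,y_P,z_Q)=\widehat{\ul A}(x,y,z_Q)=\widehat{\ul B}(u,v,\Phi_3^{-1}z_Q)=0 .
\end{equation}
By cyclic symmetry, $M(y_E,z_P,x_Q)=M(z_E,x_P,y_Q)=0$ too. Only the first term of \eqref{hat} remains, and so
\[
\ul B(u,v,w)=\widehat{\ul B}(u,v,w)=\widehat{\ul A}(x,y,z)=\ul A(R_1u,R_2v,R_3w).
\]
Thus $(R_1,R_2,R_3)$ is a block-equivalence.
\end{proof}

\section{Proof of the statement (\ref{st2})}\label{s3}

Let $G$ and $d$ be as in Theorem \ref{thm}. Put $d_0:=1$ and $S_0:=[1]$, and append formal arrows of type $0$ to each $t_\alpha$ until it has exactly three arrows $\lambda_\alpha,\mu_\alpha,\nu_\alpha$. This makes every $\ul A_\alpha$ three-dimensional and does not change condition \eqref{iso}.

Let $J$ be the disjoint union of the set $H:=\{-q,\dots,0,\dots,q\}$ of types and the set of the $3p$ arrows. Write $h(j)$ for the type of an arrow $j$, and put $h(j):=j$ for $j\in H$. Define
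\[
j^*:=-h(j)\in H,\qquad E_j:=\F^{d_{h(j)}},\qquad E:=\bigoplus_{j\in J}E_j .
\]
Then $j^{**}=h(j)$, $\dim E_{j^*}=\dim E_j$, and $E_0=\F$. To an array-representation $\mc A$ we assign the trilinear form
\begin{equation}\label{C}
\begin{split}
\ul C(\mc A)(x,y,z):={}&\sum_{\alpha=1}^p\ul A_\alpha(x_{\lambda_\alpha},y_{\mu_\alpha},z_{\nu_\alpha})+x_0y_0z_0\\
&+\sum_{j\in J\setminus\{0\}}\bigl(x_j^Ty_{j^*}\,z_0+y_j^Tz_{j^*}\,x_0+z_j^Tx_{j^*}\,y_0\bigr)
\end{split}
\end{equation}
on $E$. Its terms occupy the spatial blocks
\[
(\lambda_\alpha,\mu_\alpha,\nu_\alpha),\quad(0,0,0),\quad(j,j^*,0),\quad(0,j,j^*),\quad(j^*,0,j)\qquad(j\ne0).
\]
These blocks are pairwise distinct. Indeed, those of the first kind have no index $0$, and in each of the last three kinds $j$ is the only nonzero index that cyclically follows a $0$. So $\ul A_1,\dots,\ul A_p$ are spatial blocks of $\ul C(\mc A)$, and its other entries are zeros and ones that do not depend on $\mc A$.

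\begin{lemma}\label{L2}
Array-representations $\mc A$ and $\mc B$ of dimension $d$ are isomorphic if and only if $\ul C(\mc A)$ and $\ul C(\mc B)$ are block-equivalent.
\end{lemma}

\begin{proof}
Let $R_i=\bigoplus_{j\in J}R_{i,j}$ ($i=1,2,3$) be nonsingular, and read the index $i$ modulo $3$. Comparing spatial blocks in \eqref{C}, we see that $(R_1,R_2,R_3):\ul C(\mc A)\too\ul C(\mc B)$ if and only if
\begin{align}
(R_{1,\lambda_\alpha},R_{2,\mu_\alpha},R_{3,\nu_\alpha})&:\ul A_\alpha\too\ul B_\alpha&&\text{for all }\alpha,\label{data}\\
R_{i,j}^T\,R_{i+1,j^*}\,R_{i+2,0}&=I&&\text{for all $i$ and all }j\in J.\label{link}
\end{align}
Here each $R_{i,0}$ is a scalar, and the case $j=0$ of \eqref{link} comes from the term $x_0y_0z_0$.

$\Longrightarrow$. Given an isomorphism \eqref{iso}, take $R_{i,j}:=S_{h(j)}$. Then \eqref{data} is \eqref{iso}, and \eqref{link} holds because $S_h^TS_{-h}=I$ for every $h\in H$ and $S_0=[1]$.

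$\Longleftarrow$. Let $(R_1,R_2,R_3)$ be a block-equivalence. By \eqref{link} with $j=0$, we have $R_{1,0}R_{2,0}R_{3,0}=1$. Dividing each $R_i$ by the scalar $R_{i,0}$ therefore gives another block-equivalence, so we may assume that all $R_{i,0}=1$. Applying \eqref{link} twice, we get
\begin{equation}\label{twice}
R_{i,j}=R_{i+1,j^*}^{-T}=R_{i+2,h(j)} .
\end{equation}
For $j\in H$ this gives $R_{1,j}=R_{3,j}=R_{2,j}$; call this matrix $S_j$. Now \eqref{twice} says that $R_{i,j}=S_{h(j)}$ for all $i$ and $j$, and that $S_{-v}=S_v^{-T}$ for $v=1,\dots,q$. Since also $S_0=[1]$, condition \eqref{data} is exactly \eqref{iso}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s4}

Number the elements of $J$ by $1,\dots,s$, where $s=3p+2q+1$. Apply \eqref{hat} to \eqref{C}, and put
\[
\ul F(\mc X):=\widehat{\ul C(\mc X)},
\]
partitioned in each direction by the subspaces $E_1,\dots,E_s,P,Q$. Property (a) was observed after formulas \eqref{hat} and \eqref{C}. By Lemmas \ref{L2} and \ref{L1},
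\begin{align*}
\mc A\text{ and }\mc B\text{ are isomorphic}
&\iff \ul C(\mc A)\text{ and }\ul C(\mc B)\text{ are block-equivalent}\\
&\iff \ul F(\mc A)\text{ and }\ul F(\mc B)\text{ are equivalent},
\end{align*}
which is (b). \qed

\begin{remark}
Let $D:=\max\{1,d_1,\dots,d_q\}$, so that $n\le sD$. Each side of $\ul F(\mc X)$ has length
\[
n+\sum_{j=1}^s r_j(1+n_j)\le n+2s(2n+1)(s+n)=O\bigl((p+q+1)^3D^2\bigr).
\]
The size bounds for removing a partition in \cite{FGS} and \cite{GQ4} are exponential in the number of parts, whereas this bound is polynomial. For a fixed number of parts, the linear bound of \cite{GQ4} is better than ours.
\end{remark}

\end{document}
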